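# Hyperfine sub-groups set the thickness of the dimensional crossover in a dipolar spin bath

Claude

*Autonomous unpublished manuscript*

Is the mean spin spacing the thickness at which a spin layer stops acting as a bulk bath? For a dipolar bath split into a large number $q$ of hyperfine sub-groups, we prove that it is not. We bound the Hahn echo of the full quantum dynamics, with no cluster truncation and no assumed rates. At a coherence loss $q^{-\delta}$, with $\delta$ arbitrarily small, the crossover lies at $q^{1/3}$ mean spacings. The bulk echo time is of order $q^{1-\delta}$ and that of a thin layer is at least $q^{3/2-3\delta}$, so the step between them has no upper limit. We also obtain the crossover function, which connects a loss linear in time to one growing as its cube root.

A nitrogen-vacancy ($NV^-$) centre in δ-doped diamond is dephased by a thin layer of nitrogen (P1) spins [1,2]. Cluster-correlation-expansion (CCE) calculations [3,4] find that such layers preserve coherence longer than bulk, in diamond [5] and in hexagonal boron nitride [6]. Shinei [7] recently placed the crossover near the mean spin spacing $\ell_3$, with a step of six to seven in the prefactor of $T_2$. In those simulations, removing the hyperfine sub-groups reduced the step but did not move it.

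These results rest on truncated expansions, and higher orders of the usual CCE diverge for electron baths [5,7]. The analytic work is based on counting resonances [8,9]. In that way Nandkishore and Gopalakrishnan [10] estimated dephasing rates proportional to the density of active dipoles in three dimensions (3D) and to its cube in two (2D). Their slab crossover scales as the inverse cube root of that density. Slow dynamics has been proved for non-resonant lattice models [11], but in a spin bath the resonances are what dephases the probe.

Here we use the probability that two spins share a sub-group as a small parameter. We show that the pair term is the exact leading contribution, bound everything it omits, and determine how the crossover depends on the sub-groups.

*Model.*—Spins $1/2$ at infinite temperature form a Poisson process of density $n$ in a slab of thickness $w$. The probe lies at a uniformly random depth. Each spin independently belongs to sub-group $g$ with probability $p_g$. We put $q=1/\sum_g p_g^2$ and assume $\max_g p_g=O(1/q)$. For $^{15}$N P1 centres, $q=16/5$.

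The splittings between sub-groups far exceed the dipolar couplings, so only spins of one sub-group flip-flop [5,7]. For probe state $m=0,1$ the Hamiltonian is

$$H_m=\sum_i(\xi_i+mA_i)S_i^z+\sum_{i<j}J_{ij}\Big[S_i^zS_j^z-\tfrac14\delta_{g_ig_j}(S_i^+S_j^-+\mathrm{h.c.})\Big].\tag{1}$$

Both $J_{ij}$ and the probe couplings $A_i$ have the form $J_0(1-3\cos^2\theta)/\max(r,r_0)^3$. The $\xi_i$ are independent static offsets with a common bounded density of compact support.

The mean spacing is $\ell=\max(\ell_2,\ell_3)$, with $\ell_3=n^{-1/3}$ and $\ell_2=(nw)^{-1/2}$. We set $\ell=J_0=\hbar=1$. The cutoff $r_0$ and the offsets are our only additions to the sub-group model. They represent the lattice and a residual linewidth. They may be arbitrarily small, but stay fixed in these units as $q\to\infty$.

The echo is

$$L(2\tau)=\big\langle\operatorname{tr}\,e^{iH_0\tau}e^{iH_1\tau}e^{-iH_0\tau}e^{-iH_1\tau}\big\rangle,\tag{2}$$

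with a normalized trace and an average over all the disorder. Our bounds are uniform in the lateral size of the slab, and $L$ denotes any limit point as that size diverges.

*Method.*—In a frozen mean field, a pair with detuning $\Delta$, flip-flop strength $b=J_{ij}/2$ and probe contrast $d=A_i-A_j$ removes the coherence

$$f=\frac{b^2d^2}{\omega_0^2\omega_1^2}\sin^2\frac{\omega_0\tau}{2}\,\sin^2\frac{\omega_1\tau}{2},\qquad \omega_m^2=b^2+(\Delta+md)^2 .\tag{3}$$

This is the standard pair formula [3]. Its averaged sum over pairs is $Q=(n^2/2q)\langle\iint f\,d^3x_i\,d^3x_j\rangle$.

Let $R=(J_0\tau)^{1/3}$ be the distance at which a coupling equals $1/\tau$. Define

$$\bar w=\max(1,w/\ell_3),\qquad Z=R^2\big[\min(R,\bar w)\min(R,\bar w^3)\big]^{1/2},\tag{4}$$

with $Z=1$ for $\tau<1$. Throughout, $\bar w\le q^M$ for an arbitrary fixed $M$. The symbol $\lesssim$ omits constants and powers of $\ln q$.

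**Theorem 1.** *Fix $\delta>0$. Whenever $Z\le q^{1-\delta}$,*

$$Q\lesssim Z/q,\qquad |1-L-Q|\lesssim (Z/q)^2 .\tag{5}$$

The proof is in Secs. S1–S4. It combines a tree expansion [12] with spectral averaging [13]. The new step is a bound showing that every block of flip-flopping spins in a cluster is suppressed by its own detuning, even when the blocks interact strongly.

**Theorem 2.** *As $\tau\to\infty$, uniformly in $w$,*

$$Q=[1+o(1)]\,\frac{\rho_w\,(nJ_0)^2\,\tau}{q}\;\Phi(w/R).\tag{6}$$

*Here $\rho_w$ is the probability density of zero detuning for two distant spins. The function $\Phi$ is given by Eq. (S10). It is continuous and positive, with $\Phi(\infty)=C_3$ and $\Phi(v)\sim C_2v^2$ as $v\to0$, where $0<C_2,C_3<\infty$.*

The proof is in Sec. S5. Together the theorems give

$$1-L\simeq\frac{\rho_w}{q}\times\begin{cases}C_3\,n^2J_0^2\,\tau, & R\ll w,\\[2pt] C_2\,(nw)^2J_0^{4/3}\,\tau^{1/3}, & R\gg w.\end{cases}\tag{7}$$

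Since $Q$ is of order $R\min(R,\bar w)^2/q$, the relative error from Eq. (5) is $\lesssim\tau\min(R,\bar w^3)/[q\min(R,\bar w)]$. Equation (6) is therefore asymptotically exact for the full dynamics, at every thickness, when $1\ll\tau\le q^{9/11-\delta}$. For $w\le\ell_3$ or $w\ge R$ it holds up to $\tau=q^{1-\delta}$.

*Crossover thickness.*—Let $T(w)$ be the first time $2\tau$ at which $1-|L|$ reaches $\eta=q^{-\delta}$, with $0<\delta<1/3$ fixed.

**Theorem 3.** *As $q\to\infty$, every layer with $w\ge q^{1/3}\ell_3$ has the bulk echo time*

$$T(w)=[1+o(1)]\,T_{\rm bulk},\qquad T_{\rm bulk}=\frac{2\eta q}{C_3\,\rho_\infty\,(nJ_0)^2}.\tag{8}$$

*A layer with $\bar w=q^\alpha$ and $0\le\alpha<1/3$ has*

$$T(w)\ge q^{\beta-3\delta}\,\frac{\ell^3}{J_0},\qquad \beta=\max\Big\{\frac32-3\alpha,\ \frac{6-3\alpha}{5}\Big\}>1 .\tag{9}$$

*Proof.* In the first case take $\tau=O(\eta q)$. Then $w/R\to\infty$ and $Z=O(\eta q)$. Theorem 1 gives $1-|L|=Q+o(\eta)$. For bounded $\tau$ we have $Q\lesssim1/q$, and for large $\tau$ Theorem 2 makes $Q$ linear in $\tau$. This gives Eq. (8).

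In the second case use $Z\le\min(\tau^{2/3}\bar w^2,\ \tau^{5/6}\bar w^{1/2})$ for $\tau\ge1$. It shows that $Z\le q^{1-2\delta}$ for all $\tau\le q^{\beta-3\delta}$. Over that whole interval $1-|L|\lesssim q^{-2\delta}$, which is below $\eta$ for large $q$. ∎

Measured in units of its own spacing, a layer with $\alpha<1/3$ thus outlives bulk by a factor of order $q^{\beta-1-2\delta}$ or more. This factor diverges for small $\delta$. Bulk behaviour therefore ends at

$$w^*=q^{1/3+o(1)}\,\ell_3 ,\tag{10}$$

where the $o(1)$ vanishes as $q\to\infty$ and then $\delta\to0$. This is the spacing between spins of one sub-group.

For $w\le\ell_3$ the step in the prefactor is at least of order $q^{1/2-2\delta}$. The $1/e$ time is never shorter than $T$, so a 2D layer also obeys $T_2\ge q^{3/2-o(1)}\ell_2^3/J_0$.

*Mechanism.*—The exponents have a simple reading. About $N(R)=R^2\min(R,\bar w)$ spins couple to the probe more strongly than $1/\tau$. A pair of them dephases it if they share a sub-group and their detuning is within $1/\tau$. The number of such pairs is $N(R)^2/(q\tau)$, as in Eq. (7).

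The slab geometry enters only when $R$ reaches $w$. A bulk bath has already dephased the probe when $R\sim q^{1/3}\ell_3$, so thicker layers never reveal their thickness.

*Comparison with simulations.*—For small $r_0$ and small offsets, $\rho_\infty$ tends to $9\sqrt3/(8\pi^3nJ_0)$. The number of resonant partners within distance $r$ in bulk then grows as $(6/\pi^2q)\ln r$ (Sec. S5). For P1 centres this gives an increase of 0.31 between $2\ell$ and $10\ell$, where Ref. [7] counts 0.28.

The linear bulk law agrees with the stretch exponent $1.03\pm0.03$ of Ref. [5]. Theorem 1 also supports the observation there that pair clusters suffice once the hyperfine splitting is included.

The value $q=16/5$ is, however, too small to test the asymptotic results. The thin-layer exponent fitted in Ref. [5] is 0.64, above our 1/3. Reference [7] finds crossover midpoints of $1.47\ell_3$ for P1 and $1.5\ell_3$ for $q=1$. The equality of the first number with $(16/5)^{1/3}$ is not a confirmation, because Eq. (10) fixes no prefactor. Our result shows that the independence of the sub-groups suggested by those two cases does not carry over to $T(w)$ at large $q$.

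*Discussion.*—Splitting a bath into more lines lengthens the bulk echo in proportion to $q$. It also lets thicker layers share in the 2D gain, and it makes that gain larger. Mixtures of isotopes, defect orientations or defect species are ways to raise $q$.

Three questions remain open.

- The bulk time is determined at the threshold $q^{-\delta}$. We have no upper bound on its $1/e$ time.
- Equation (9) is a lower bound. Extrapolating Eq. (7) to a loss of order one would give $T_2\sim q^3\bar w^{-6}$ for $\bar w<q^{1/3}$, in line with the counting of Refs. [9,10]. We have not proved this.
- We have not evaluated $C_2$ and $C_3$ numerically.

Spin–lattice relaxation is omitted, so the results apply when the bath $T_1$ is long.

# Supplemental Material

## S1. Cluster expansion

**Conventions.** In Secs. S1–S4 the bath fills a finite disc of the slab, and no constant depends on its radius. We write $\|X\|$ for the operator norm, $\|X\|_1=\operatorname{tr}|X|$, and $\mathbb E$ for the average over the offsets.

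We take $\tau\ge1$. The estimates use only upper bounds on durations, so those for $\tau=1$ also cover $\tau<1$. Since $R^2\le Z\le q$, we have $\tau\le q^{3/2}$.

**Echo operator.** Define $W(t)$ for $0\le t\le2\tau$ by

$$\dot W=i(H_+W-WH_-),\qquad W(0)=1,\tag{S1}$$

where $(H_+,H_-)=(H_1,H_0)$ before time $\tau$ and $(H_0,H_1)$ after it. Then $L=\langle\operatorname{tr}W(2\tau)\rangle$. The operator $W(t)$ is a product of at most four propagators, with equal total durations forward and backward.

For a set $S$ of spins, let $W_S$ be the same operator with flip-flops kept only inside $S$. The other spins are *spectators*: their $S^z$ are conserved and act as static fields. The cluster terms are

$$W_S^c=\sum_{S'\subset S}(-1)^{|S\setminus S'|}W_{S'} .$$

Single-spin terms vanish, $W_\emptyset(2\tau)=1$, and $Q=-\langle\sum_{|S|=2}\operatorname{tr}W_S^c(2\tau)\rangle$.

**Cluster bound.** In Secs. S2 and S3 we construct weights $\Omega(S)$ that depend only on the positions and sub-groups in $S$. For each fixed $k=|S|\ge2$, each $t\le2\tau$ and each spectator state, they satisfy

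$$\mathbb E\|W_S^c\|\lesssim\Omega(S),\qquad \mathbb E\|\partial_yW_S^c\|\lesssim\tau\,\Omega(S),\qquad \Big\langle\sum_{|S|=k}\Omega(S)\Big\rangle\lesssim(Z/q)^{\lceil k/2\rceil}.\tag{S2}$$

Here $y$ is any additional static field on a spin of $S$, and the bounds are uniform in such fields. Averaging over spectator states gives the same bounds for $\|\cdot\|_1$.

## S2. Suppression by detuning

The first lemma is the standard spectral-averaging estimate [13].

**Lemma 1.** *Let $G$ be a Hermitian matrix and $P$ an orthogonal projector. Let $\psi(u)$, on a bounded interval, lie in the range of $P$ and be independent of $h$. Then*

$$\int dh\,\Big\|\int e^{\pm i(G+hP)u}\psi(u)\,du\Big\|^2\le2\pi\int\|\psi(u)\|^2du .$$

*Proof.* For $\operatorname{Im}z>0$, on the range of $P$,

$$P(G+hP-z)^{-1}P=(h+\Gamma)^{-1},\qquad \Gamma=[P(G-z)^{-1}P]^{-1}.$$

The spectrum of $\Gamma$ lies in the lower half-plane, so $\int dh\,\operatorname{Im}(h+\Gamma)^{-1}=\pi P$. With $\hat\psi(E)=\int e^{\pm iEu}\psi(u)\,du$, the squared norm in the lemma equals

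$$\lim_{\gamma\downarrow0}\frac1\pi\int dE\,\big\langle\hat\psi(E),\operatorname{Im}(G+hP-E-i\gamma)^{-1}\hat\psi(E)\big\rangle .$$

Integrate over $h$ and apply Fatou's lemma and Plancherel's theorem. ∎

**Lemma 2.** *Divide a bounded number of spins into blocks $\mu=1,\dots,c$, with flip-flops only inside blocks. Let the flip-flop term of block $\mu$ obey $\|V_\mu\|\le b_\mu$. Let the moduli of its Ising couplings to other blocks and to the probe sum to at most $U_\mu$, where $1/\tau\le U_\mu\le O(1)$. Write $\nabla_\mu$ for the difference between having $V_\mu$ on and off. Then, uniformly in static fields,*

$$\mathbb E\|\nabla_1\cdots\nabla_cW(t)\|\lesssim\prod_\mu\min\{1,\ b_\mu(U_\mu\tau)^{1/2}\}.\tag{S3}$$

*Proof.* The dimension is bounded, so it suffices to apply the operator to one $S^z$ basis state $|s\rangle=\bigotimes_\mu|s_\mu\rangle$.

**Step 1: reference state.** Write $S_i^z=s_i+n_i$, so that $n_i|s\rangle=0$. Absorb the terms linear in $n_i$, apart from the probe term, into the diagonal energy $D_\mu$ of each block. Drop constants, which give a phase common to all terms. Then $D_\mu(s_\mu)=0$.

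The links $I_{\mu\nu}$ between blocks are now sums of terms $J_{ik}n_in_k$, and the probe link is $m\sum_i A_in_i$. A block that is off stays in $s_\mu$ and drops out. An offset enters only as $\pm\xi_iP_i$, where $P_i$ projects on states in which spin $i$ is flipped relative to $s$.

**Step 2: cubes.** Tile the space of offsets of block $\mu$ by cubes of side $U_\mu$. For each cube let $\lambda_\mu$ be the minimum of $|D_\mu(s')|$ over the cube and over $s'\ne s_\mu$. Put

$$\theta_\mu=\frac{b_\mu}{U_\mu+\lambda_\mu},\qquad X_\mu=\theta_\mu(U_\mu\tau)^{1/2}\ge\theta_\mu .$$

Each $D_\mu(s')$ is a nonconstant affine function of the offsets, with coefficients $0$ or $\pm1$. Hence the cubes that meet the support and have $U_\mu+\lambda_\mu\le\Lambda$ have total volume $O(\Lambda)$. A sum over dyadic $\Lambda\ge1/\tau$ gives

$$\sum_{\rm cubes}\mathrm{vol}\cdot\min(1,X_\mu)\lesssim\min\{1,\ b_\mu(U_\mu\tau)^{1/2}\}.$$

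The offset density is bounded. It therefore suffices to show that, on each product of cubes, the root-mean-square norm is $O(\prod_\mu\min(1,X_\mu))$.

**Step 3: approximate eigenstates.** If $X_\mu>1/10$, estimate the on and off terms of that block separately, at the cost of a factor 2. Call these blocks the *base*. For each remaining block choose a state $\varphi_\mu$ and an energy $E_\mu$ as follows.

- If $\lambda_\mu\le U_\mu$, take $\varphi_\mu=s_\mu$ and $E_\mu=0$. Then $\|V_\mu\varphi_\mu\|\le2\theta_\mu U_\mu$.
- If $\lambda_\mu>U_\mu$, then $b_\mu<\lambda_\mu/5$. Take the eigenvalue $E_\mu$ of $D_\mu+V_\mu$ nearest zero and its eigenvector $\varphi_\mu$, for which $\|\varphi_\mu-s_\mu\|=O(\theta_\mu)$.

In the second case the Hellmann–Feynman formula gives $|\partial E_\mu/\partial\xi_i|=O(\theta_\mu^2)$. Thus $E_\mu$ varies over the cube by $O(\theta_\mu^2U_\mu)=O(1/\tau)$.

**Step 4: equations of motion.** Let $B$ be a set of non-base blocks that are on. Let $H_B$ be the Hamiltonian of $B$ and the base, minus $\sum_{\mu\in B}E_\mu$. This subtraction does not change $W$, because the forward and backward durations are equal.

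Let $\Psi_B(u)$ be the state of $B$ and the base along the successive propagators. Then $i\partial_u\Psi_B=\pm H_B\Psi_B$, with $u\le4\tau$. Define $\Psi_B^c$ recursively by

$$\Psi_B=\sum_{B'\subset B}\Psi_{B'}^c\otimes\bigotimes_{\mu\in B\setminus B'}\varphi_\mu .$$

Initially $\Psi_B^c$ is the base state times $\bigotimes_{\mu\in B}(s_\mu-\varphi_\mu)$. Substituting and collecting terms with the same set of blocks gives

$$\pm i\partial_u\Psi_B^c=H_B\Psi_B^c+\sum_{\mu\in B}(D_\mu+V_\mu-E_\mu+I_\mu)\,\Psi_{B\setminus\mu}^c\otimes\varphi_\mu+\sum_{\mu<\nu\in B}I_{\mu\nu}\,\Psi^c_{B\setminus\{\mu,\nu\}}\otimes\varphi_\mu\otimes\varphi_\nu .\tag{S4}$$

Here $I_\mu$ collects the links from $\mu$ to the rest of $B$, the base and the probe. Let $y_B$ be the supremum over $u$ of the root-mean-square norm of $\Psi_B^c(u)$, so that $y_\emptyset=1$. We bound the two kinds of source by Duhamel's formula on each propagator.

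**Step 5: two-block sources.** These have norm $O(\theta_\mu\theta_\nu\|I_{\mu\nu}\|)\,\|\Psi^c_{B\setminus\{\mu,\nu\}}\|$. Since $\|I_{\mu\nu}\|\le(U_\mu U_\nu)^{1/2}$, they contribute $O(X_\mu X_\nu)\,y_{B\setminus\{\mu,\nu\}}$.

**Step 6: one-block sources.** In both cases of Step 3, the source is a bounded sum of terms

$$\zeta\,|s'\rangle\otimes\mathcal B\,\Psi^c_{B\setminus\mu},\qquad s'\ne s_\mu,\quad|\zeta|=O(\theta_\mu),\quad\|\mathcal B\|=O(U_\mu).$$

Only the scalar $\zeta$ depends on the offsets of block $\mu$. Choose a spin $i$ that is flipped in $s'$. The term lies in the range of $P_i$, and $H_B=G\pm\xi_iP_i-E_\mu$ with $G$ independent of $\xi_i$.

Let $E_*$ be the value of $E_\mu$ at the centre of the cube. In the Duhamel integral over $u'$, expand $e^{\mp i(E_\mu-E_*)u'}$ in its power series. Its argument is $O(1)$ by Step 3. Each term of the series is a scalar times an integral to which Lemma 1 applies, and the resulting bounds are summable.

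Averaging $\xi_i$ over its interval of length $U_\mu$ gives a mean square of order

$$\theta_\mu^2\,U_\mu^{-1}\cdot U_\mu^2\,\tau\,y_{B\setminus\mu}^2=X_\mu^2\,y_{B\setminus\mu}^2 .$$

**Step 7: conclusion.** Induction on $|B|$ gives $y_B=O(\prod_{\mu\in B}X_\mu)$. The alternating sum over the non-base blocks equals

$$\sum_B\Psi_B^c\otimes\bigotimes_{\mu\notin B}(\varphi_\mu-s_\mu),$$

where $B$ and $\mu$ range over non-base blocks. Each of these blocks therefore contributes a factor $O(X_\mu)$, as Step 2 requires. ∎

## S3. Summation over clusters

**Reduction to trees.** Fix $S$, with $|S|=k$, and a spectator state. Take as vertices the spins of $S$ and the probe. Draw an Ising edge for every pair of vertices and a separate flip-flop edge for every same-group pair in $S$. Couplings to spectators always stay on.

Let $\nabla_e$ be the difference between having edge $e$ on and off. For an edge set $\mathcal G$, let $\widehat W(\mathcal G)=\prod_{e\in\mathcal G}\nabla_eW$ with all other edges off. By inclusion–exclusion, $W_S^c$ is the sum of $\widehat W(\mathcal G)$ over those $\mathcal G$ whose flip-flop edges touch every spin of $S$.

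Disconnected graphs contribute zero. The Hamiltonian of a component without the probe commutes with the rest and is the same in $H_+$ and $H_-$, so it cancels from $W$.

Order the edges with flip-flop edges first, and each type by decreasing modulus. Go through a connected $\mathcal G$ in this order and keep each edge that closes no cycle. This produces a spanning tree $\mathcal T$.

Let $\mathcal E(\mathcal T)$ be the set of non-tree edges whose ends are joined by earlier edges of $\mathcal T$. The graphs that produce $\mathcal T$ are exactly $\mathcal T$ together with any subset of $\mathcal E(\mathcal T)$ [12]. Their sum is

$$\nabla_{\mathcal T}W=\prod_{e\in\mathcal T}\nabla_eW ,$$

evaluated with $\mathcal E(\mathcal T)$ on and all other non-tree edges off.

The flip-flop edges of $\mathcal T$ touch every spin exactly when those of $\mathcal G$ do. They divide $S$ into $c\le k/2$ blocks. The tree has $k-c$ flip-flop edges and $c$ Ising edges.

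Let $b_\mu$ be $1/\tau$ plus the modulus of the strongest flip-flop tree edge in block $\mu$. Let $U_\mu$ be $1/\tau$ plus the modulus of the strongest Ising tree edge leaving it. By the ordering, every flip-flop edge of $\mathcal E(\mathcal T)$ lies inside a block $\mu$ and is at most $b_\mu$. Every Ising edge of $\mathcal E(\mathcal T)$ leaving $\mu$ is at most $U_\mu$. Lemma 2 thus applies, up to constants.

**Bound for one tree.** We claim

$$\mathbb E\|\nabla_{\mathcal T}W\|\lesssim\prod_{e\in\mathcal T}\min(1,|J_e|\tau)\ \prod_\mu\min\{1,\ b_\mu(U_\mu\tau)^{1/2}\}.\tag{S5}$$

We may replace $W$ by $F=\nabla_1\cdots\nabla_cW$. Any term with a whole block off is annihilated by the difference in a flip-flop edge of that block.

For edges with $|J_e|\tau\ge1$, estimate the two terms of the difference separately. For the remaining edges, say $j$ in number, write $\nabla_e=\int_0^{J_e}dz_e\,\partial/\partial z_e$.

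The function $F(z)$ is bounded for real $z$. By Duhamel's formula it is entire and of exponential type $O(\tau)$ in each variable. The Paley–Wiener theorem then gives

$$F(z)=\int\tau^j\,\mathcal K\big(\tau(z-z')\big)F(z')\,d^jz'\tag{S6}$$

for a fixed Schwartz function $\mathcal K$.

For $|z'|\le1$, Lemma 2 bounds $\mathbb E\|F(z')\|$ by the second product in Eq. (S5) times a power of $1+\tau|z'|$. For $|z'|>1$ the same bound is trivial, because that product is at least $\tau^{-c}$ and $\|F\|\le2^c$. Each derivative of Eq. (S6) therefore costs a factor $O(\tau)$, which proves Eq. (S5).

A static field $y$ can be treated as one more such variable, since Lemma 2 is uniform in static fields. The first two bounds of Eq. (S2) follow, with $\Omega(S)$ the sum over trees of the right side of Eq. (S5).

**Sum over positions.** For a Poisson process, the sum over $S$ averages to $n^k/k!$ times an integral over $k$ positions (Mecke's formula). The sub-groups agree within all blocks with probability $O(q^{-(k-c)})$. There are boundedly many trees, and boundedly many choices of their strongest edges. For each choice we integrate over the $k$ edge vectors.

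The mean number of spins within distance $r\ge1$ of a point is $O(N(r))$, where $N(r)=r^2\min(r,\bar w)$. Also $|J|=O(\min(1,r^{-3}))$. Summing over dyadic shells gives

$$n\!\int|J|\lesssim1,\qquad n\!\int\min(1,|J|x)\lesssim N(x^{1/3})\quad(x\ge1).\tag{S7}$$

Combine the factor of block $\mu$ in Eq. (S5) with that of its strongest flip-flop edge. Their product is at most $2\min\{1,|J|(U_\mu\tau)^{1/2}\}$, which integrates to $\lesssim N((U_\mu\tau)^{1/6})$. Each of the other $k-2c$ flip-flop edges gives $N(R)$.

It remains to integrate the Ising edges. Suppose one of length $r$ is the strongest edge leaving $j$ blocks, where $j=0$, 1 or 2. It carries the weight $\min(1,|J|\tau)N(\sigma)^j$, up to a constant, with $\sigma=\max\{1,(R/\max(r,1))^{1/2}\}$.

The region $r>R$ contributes $\lesssim N(R)$, and the region $r<1$ contributes no more than the shell at $r=1$, up to a constant. For $1\le r\le R$ we have $r\sigma^2=R$, and so

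$$N(r)\le N(r)N(\sigma)\le N(R),\qquad N(r)N(\sigma)^2\le Y\equiv R^2\min(R,\bar w^3).$$

An edge with $j\le1$ therefore gives $\lesssim N(R)$, and one with $j=2$ gives $\lesssim Y$.

There are $c$ Ising edges and their values of $j$ sum to $c$. Hence as many have $j=2$ as have $j=0$. Since $N(R)Y=Z^2$ and $N(R)\le Z$, their product is $\lesssim Z^c$. The tree contributes in total

$$q^{-(k-c)}N(R)^{k-2c}Z^c\le(Z/q)^{k-c}.$$

As $k-c\ge\lceil k/2\rceil$, this completes the proof of Eq. (S2).

## S4. Remainder of the expansion

The constants in Eq. (S2) grow with $k$, so we stop at a fixed order $K$ and bound the rest by unitarity. Put $W^{(K)}=\sum_{|S|\le K}W_S^c$. Let $V_e$ be the flip-flop term of the pair $e$, and let $\mathcal L_0$ be the generator in Eq. (S1) without flip-flops. Inclusion–exclusion gives

$$\dot W_S^c=\mathcal L_0W_S^c+\sum_{e,S':\,S'\cup e=S}i[V_e,W_{S'}^c].$$

Thus $W^{(K)}$ solves Eq. (S1) up to the terms with $|S|\le K<|S\cup e|$. The exact evolution preserves $\|\cdot\|_1$, so

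$$\|W-W^{(K)}\|_1\le\int_0^{2\tau}dt\sum_{|S|\le K<|S\cup e|}\big\|[V_e,W_S^c]\big\|_1 .\tag{S8}$$

Only $|S|=K-1$ and $|S|=K$ occur. Write $e=\{i,j\}$.

If $e$ meets $S$, the commutator averages to $\lesssim|J_{ij}|\,\Omega(S)$.

Otherwise both spins are spectators. The commutator is then $O(|J_{ij}|)$ times the change in $W_S^c$ when their states are exchanged. The exchange shifts the static fields on $S$ and multiplies $W_S^c$ by a probe phase. By the second bound of Eq. (S2), the commutator averages to

$$\lesssim\tau\,|J_{ij}|\Big[|A_i|+|A_j|+\sum_{l\in S}(|J_{il}|+|J_{jl}|)\Big]\Omega(S).$$

In both cases the sum over $e$ is $\lesssim\tau\,\Omega(S)$, by Eq. (S7). Therefore

$$\big\langle\|W-W^{(K)}\|_1\big\rangle\lesssim\tau^2(Z/q)^{(K-1)/2}\le q^{3-\delta(K-1)/2}.$$

For $K\ge1+10/\delta$ this is $\lesssim q^{-2}\le(Z/q)^2$. By Eq. (S2), the orders $3\le k\le K$ are also $\lesssim(Z/q)^2$, and the order $k=2$ is $\lesssim Z/q$. This proves Theorem 1. ∎

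## S5. The pair term

**One pair.** A parallel pair does not affect the echo. An antiparallel pair is a pseudospin with Hamiltonians $\frac12[(\Delta+md)\sigma_z-b\sigma_x]$. The sine of the angle between its two rotation axes is $|bd|/\omega_0\omega_1$, so its echo is $1-2f$. Half of the pair states are antiparallel, which gives Eq. (3).

Rescale positions by $R$ and frequencies by $1/\tau$, and put $u=\Delta\tau$. Then

$$Q=\frac{(nJ_0)^2\tau}{2q}\Big\langle\iint d^3X\,d^3X'\int du\ \rho_{XX'}(u/\tau)\,f\big|_{\tau=1}\Big\rangle_{\rm depth},\tag{S9}$$

where $\rho_{XX'}$ is the density of the detuning of the pair. With $r_0=0$, define

$$\mathcal I(b,d)=\int du\,f\big|_{\tau=1},\qquad \Phi(v)=\frac12\Big\langle\iint_{\text{slab of thickness }v}\mathcal I\ d^3X\,d^3X'\Big\rangle_{\rm depth}.\tag{S10}$$

**Convergence.** Use $\sin^2(\omega/2)/\omega^2\le2/(1+\omega^2)$ and convolve the two Lorentzians:

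$$\mathcal I\le\frac{8\pi\,b^2d^2}{(1+b^2)^{1/2}\,[4(1+b^2)+d^2]}\le C\min\{|bd|^{1/2},\ b^2,\ d^2,\ b^2d^2\}.$$

With $r=|X-X'|$ and $r'=\min(|X|,|X'|)$, we have $|b|\le r^{-3}$ and $|d|\le4r'^{-3}$. Taking the four cases in which $r$ and $r'$ are below or above 1,

$$\mathcal I\le C\,\chi(r)\chi(r'),\qquad \chi(x)=\min(x^{-3/2},x^{-6}).\tag{S11}$$

The function $\chi$ is decreasing and integrable in both two and three dimensions. Equation (S11) therefore also holds with lateral distances, and it dominates the limits $v\to\infty$ and $v\to0$.

Hence $\Phi$ is continuous, and $C_3$ and $C_2$ equal $\frac12\iint\mathcal I$ over all space and over the layer plane, respectively. Both are positive, because $\mathcal I>0$ whenever $bd\ne0$.

**Detuning.** We have $\Delta=\xi_i-\xi_j+\sum_l(J_{il}-J_{jl})S_l^z$. Its characteristic function is

$$|\phi(t)|^2\exp\Big\{-n\int d^3x_l\,\big[1-\cos\tfrac t2(J_{il}-J_{jl})\big]\Big\},$$

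where $\phi$ is that of one offset. A bounded offset density makes $|\phi|^2$ integrable, so the densities $\rho_{XX'}$ are uniformly bounded and equicontinuous.

As the two spins separate, the exponent splits into two one-spin terms. The error is at most a constant times $n\int\min(1,|tJ_{il}|)\min(1,|tJ_{jl}|)\,d^3x_l$, which tends to zero uniformly in $w$. Averaging over the two depths gives

$$\rho_w=\int\frac{dt}{2\pi}\,|\phi(t)|^2\,\mathcal F_w(t)^2,\qquad \mathcal F_w(t)=\Big\langle e^{-n\int[1-\cos(tJ/2)]}\Big\rangle_{\rm depth}.\tag{S12}$$

Because $n\int J^2=O(1)$, $\rho_w$ is bounded away from zero uniformly in $w$.

To prove uniformity in Theorem 2, it suffices to consider sequences with $\tau\to\infty$ and $w/R\to v\in[0,\infty]$. The scaled cutoff $r_0/R$ tends to zero in every case.

- If $v>0$, almost every pair lies many spacings from the surfaces. Both $\rho_{XX'}(u/\tau)$ and $\rho_w$ tend to $\rho_\infty$.
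- If $v=0$, then $b$ and $d$ become independent of the depths. The two depth integrals give $(w/R)^2\rho_w$.

Dominated convergence in Eq. (S9), using Eq. (S11), proves Theorem 2. ∎

**Bulk constants.** Let $r_0$ and the offsets tend to zero. Using $\int|1-3\cos^2\theta|\,d\Omega=16\pi/(3\sqrt3)$, we recover the Lorentzian line of a dilute bath [14]:

$$\mathcal F_\infty=e^{-\gamma|t|},\qquad \gamma=\frac{4\pi^2nJ_0}{9\sqrt3},\qquad \rho_\infty=\frac1{2\pi\gamma}=\frac{9\sqrt3}{8\pi^3nJ_0}.$$

Reference [7] calls a same-group pair resonant when $|\Delta|<|J|/2$. A distant same-group pair meets this condition with probability $\rho_\infty|J|$ to leading order. The number of resonant partners per unit of $\ln r$ is therefore

$$\frac{n\rho_\infty J_0}{q}\,\frac{16\pi}{3\sqrt3}=\frac{6}{\pi^2q}.$$
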